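\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Gromov hyperbolicity of finite type domains in $\C^2$]{An elementary proof of the Gromov hyperbolicity of pseudoconvex finite type domains in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fiacchi's theorem: the Kobayashi distance of a bounded smooth pseudoconvex domain of finite type in $\C^2$ is Gromov hyperbolic, and its Gromov compactification is the Euclidean closure. Both statements follow from one inequality, obtained by projecting a curve onto a level set of the boundary distance. The estimate of Catlin on which the argument rests is proved as well, so that only textbook results are quoted.
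\end{abstract}

\maketitle

\section{Introduction}

The Kobayashi distance of a domain in $\C^d$ can rarely be computed, but its large scale geometry can often be read from the boundary. When this distance is Gromov hyperbolic, the domain has a compactification that is invariant under biholomorphisms, and one would like to know whether it agrees with the Euclidean one.

Balogh and Bonk \cite{BB} proved hyperbolicity and identified the boundary for strongly pseudoconvex domains. Zimmer \cite{Zim} did the same for smooth bounded convex domains of finite type, and Fiacchi \cite{Fia} removed convexity in dimension two. Hyperbolicity was later extended to Levi corank one by Zhang \cite{Zha}, while a recent preprint of Edigarian \cite{Edi} gives a pseudoconvex finite type domain in $\C^3$ for which it fails.

Let $\Omega=\{r<0\}$ be a domain with a $\mathcal C^\infty$ defining function $r$. The \emph{D'Angelo type} of $\xi\in\partial\Omega$ is
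$$\sup_f\frac{\ord_0(r\circ f)}{\ord_0(f-\xi)},$$
where $f$ runs over the nonconstant germs of holomorphic curves with $f(0)=\xi$. The domain has \emph{finite type} when this number is finite for all $\xi$. The purpose of this paper is to give a simple proof of the main result of \cite{Fia}.

\begin{theorem}[Fiacchi]\label{main}
If $\Omega\subset\C^2$ is a bounded smooth pseudoconvex domain of finite type, then its Kobayashi distance $d^K_\Omega$ is Gromov hyperbolic, and the identity of $\Omega$ extends to a homeomorphism from the Gromov compactification $\overline\Omega^G$ onto the Euclidean closure $\overline\Omega$.
\end{theorem}

We know of four earlier proofs of hyperbolicity. All start from Catlin's estimate \cite{Cat} of the infinitesimal Kobayashi metric, or from an extension of it. Fiacchi rescales geodesic triangles, studies geodesics in the limit domains, and uses the visibility theorem of \cite{BZ}. Li, Pu and Wang \cite{LPW} follow the method of Balogh and Bonk, using the pseudodistance and the distance estimates of Herbort \cite{Her}. The other two proofs are the closest to ours. Wang and Zimmer \cite{WZ} discovered that the relevant property is the expansion of the tangential part of the metric along the normals, and they deduce from it a linear isoperimetric inequality. Guo and Wang \cite{GW} deduce from the same property that a conformal deformation of the metric is a uniform space, and then apply the hyperbolicity theorem of Bonk, Heinonen and Koskela \cite{BHK}.

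We also use the expansion property, but we need no hyperbolicity criterion besides Gromov's definition. Let $h$ be, up to a constant, minus the logarithm of the boundary distance, and let $\pi_s$ be the projection along the normals onto $\{h=s\}$. By the triangle inequality alone, $h$ is bounded below along an almost minimizing curve from $x$ to $y$ by a V-shaped function of arc length, whose minimum is essentially the Gromov product $(x|y)_o$. One integration then gives, for a distance $d$ bi-Lipschitz to $d^K_\Omega$,
$$d(\pi_s(x),\pi_s(y))\leq Ce^{-((x|y)_o-s)/m}\qquad\text{if }0<s<(x|y)_o-C.$$
Gromov's inequality becomes the triangle inequality for three projected points, and the identification of the boundary follows by keeping $s$ fixed. This is done in Section \ref{secmain}, which contains the entire passage from Catlin's estimate to both parts of Theorem \ref{main}.

Sections \ref{seccat} and \ref{secscal} state and prove Catlin's estimate in the form we need. The strategy is due to Berteloot \cite{Ber1,Ber2}: it combines Pinchuk's scaling with the reparametrization of Zalcman and Brody \cite{Zal,Bro}. In our variant the reparametrization is applied to a logarithmic derivative built from one polynomial map. As a result we need no localization of the Kobayashi metric and no comparison between Catlin's polydiscs with different centers.

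\section{Preliminaries}

\subsection{Gromov hyperbolic spaces}
Let $(X,d)$ be a geodesic metric space which is \emph{proper}, that is, whose closed balls are compact. The \emph{Gromov product} based at $o\in X$ is
$$(x|y)_o:=\tfrac12\big[d(x,o)+d(y,o)-d(x,y)\big]\geq0.$$

\begin{definition}
The space $X$ is \emph{Gromov hyperbolic} if there are $o\in X$ and $\kappa\geq0$ such that
$$(x|y)_o\geq\min\{(x|p)_o,(p|y)_o\}-\kappa\qquad\text{for all }x,y,p\in X.$$
\end{definition}

This is equivalent to the uniform thinness of geodesic triangles \cite[III.H.1.20--1.22]{BH}. We use two standard facts about a Gromov hyperbolic space $X$ and its compactification $\overline X^G=X\cup\partial^GX$; see \cite[III.H.1 and III.H.3]{BH} and \cite[Chapters 5 and 7]{GH}.

\begin{enumerate}
\item[(G1)] The space $\overline X^G$ is compact and metrizable, and $X$ is a dense open subspace. If $x_n,y_n\in X$ converge to $\alpha,\beta\in\partial^GX$ respectively, then $\alpha=\beta$ if and only if $(x_n|y_n)_o\to\infty$.
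\item[(G2)] If $f$ is a bi-Lipschitz bijection from $X$ onto a proper geodesic space $Y$, then $Y$ is Gromov hyperbolic and $f$ extends to a homeomorphism $\overline X^G\to\overline Y^G$.
\end{enumerate}

\subsection{Finsler metrics and Kobayashi distance}
We write $|\cdot|$ for the Euclidean norm, $|\cdot|_1$ for the $\ell^1$ norm and $\D$ for the unit disc. Let $\Omega\subset\C^2$ be a bounded domain and $\delta(x):=\operatorname{dist}(x,\partial\Omega)$.

By a \emph{Finsler metric} we mean an upper semicontinuous function $M(x,X)$ on $\Omega\times\C^2$ which satisfies $M(x,\lambda X)=|\lambda|M(x,X)$ and is comparable to $|X|$ locally in $x$. The length of a piecewise $\mathcal C^1$ curve $\gamma$ is $\int M(\gamma,\gamma')$. The infimum of these lengths defines a length distance which induces the Euclidean topology. If this distance is proper, it is geodesic by the Hopf--Rinow theorem \cite[I.3.7]{BH}.

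The Kobayashi distance $d^K_\Omega$ arises in this way \cite{Roy} from the \emph{Kobayashi metric}
$$K_\Omega(x,X):=\inf\{|\lambda|:\ f:\D\to\Omega\text{ holomorphic},\ f(0)=x,\ \lambda f'(0)=X\}.$$
The Cauchy inequality and the use of affine discs give
\begin{equation}\label{trivial}
\frac{|X|}{\operatorname{diam}\Omega}\leq K_\Omega(x,X)\leq\frac{|X|}{\delta(x)}.
\end{equation}

\section{The Catlin metric}\label{seccat}

In this section we introduce Catlin's coordinates and the associated norms. From now on $\Omega$ is as in Theorem \ref{main}, and $r\in\mathcal C^\infty(\C^2)$ is a defining function with $|\nabla r|=1$ on $\partial\Omega=\{r=0\}$. For $\xi\in\partial\Omega$, let $\nu=\nu(\xi)=(\nu_1,\nu_2)$ be the outer unit normal and put $\mu=\mu(\xi):=(-\bar\nu_2,\bar\nu_1)$. Then $(\mu,\nu)$ is a unitary basis, and $dr_\xi(z\mu+w\nu)=\re w$.

\begin{lemma}\label{coord}
There are an integer $m\geq2$ and continuous functions $c_k$, $a_{jk}$ on $\partial\Omega$ such that, for each $\xi\in\partial\Omega$, the automorphism of $\C^2$
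$$\Psi_\xi(z,w):=\xi+z\mu+\Big(w+\sum_{k=2}^mc_k(\xi)z^k\Big)\nu$$
satisfies
\begin{equation}\label{taylor}
r(\Psi_\xi(z,0))=\sum_{\substack{j,k\geq1\\ j+k\leq m}}a_{jk}(\xi)z^j\bar z^k+O(|z|^{m+1}),
\end{equation}
and the numbers $a_{jk}(\xi)$ are not all zero.
\end{lemma}

\begin{proof}
Inserting the term $c_kz^k$ changes $r(\Psi_\xi(z,0))$ by $\re(c_kz^k)+O(|z|^{k+1})$. So there is a unique way to choose $c_2,c_3,\dots$ successively so as to cancel the terms in $z^k$ and $\bar z^k$. This gives \eqref{taylor} for every $m$, with coefficients that are continuous in $\xi$ and do not change when $m$ increases.

Let $V_m$ be the open set of those $\xi$ for which some $a_{jk}(\xi)$ with $j+k\leq m$ is nonzero. If $\xi\notin V_m$, the curve $\Psi_\xi(\cdot,0)$ shows that the type of $\xi$ exceeds $m$. Hence the increasing sets $V_m$ cover $\partial\Omega$, and by compactness one of them is $\partial\Omega$.
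\end{proof}

We fix this $m$, and the indices $j,k$ will always range as in \eqref{taylor}. For $\epsilon>0$ define $\tau=\tau(\xi,\epsilon)>0$ by
$$\sum|a_{jk}(\xi)|\,\tau^{j+k}=\epsilon.$$
The function $\tau$ is continuous. Since $2\leq j+k\leq m$,
\begin{equation}\label{tau}
\Big(\frac{\epsilon}{\epsilon'}\Big)^{1/2}\leq\frac{\tau(\xi,\epsilon)}{\tau(\xi,\epsilon')}\leq\Big(\frac{\epsilon}{\epsilon'}\Big)^{1/m}\qquad\text{for }\epsilon\leq\epsilon'.
\end{equation}
The \emph{Catlin norm} of a vector $X=z\mu+w\nu$ is
$$\|X\|_{\xi,\epsilon}:=\frac{|z|}{\tau(\xi,\epsilon)}+\frac{|w|}{\epsilon}.$$
From \eqref{tau} we get
\begin{equation}\label{expand}
\|X\|_{\xi,\epsilon'}\leq(\epsilon/\epsilon')^{1/m}\|X\|_{\xi,\epsilon}\qquad\text{for }\epsilon\leq\epsilon'.
\end{equation}
Taking $\epsilon'=1$ in \eqref{tau}, we also find $C$ such that, for all $\xi$ and all $\epsilon\leq1$,
\begin{equation}\label{rough}
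\tau(\xi,\epsilon)\leq C\epsilon^{1/m},\qquad C^{-1}\epsilon^{-1/m}|X|\leq\|X\|_{\xi,\epsilon}\leq C\epsilon^{-1}|X|.
\end{equation}

The following form of \cite[Theorem 1]{Cat} is proved in the next section.

\begin{theorem}[Catlin]\label{catlin}
There are $A\geq1$ and $\epsilon_0>0$ such that
$$A^{-1}\|X\|_{\xi,\epsilon}\leq K_\Omega(\xi-\epsilon\nu(\xi),X)\leq A\|X\|_{\xi,\epsilon}$$
for all $\xi\in\partial\Omega$, $0<\epsilon\leq\epsilon_0$ and $X\in\C^2$.
\end{theorem}

\section{Scaling of holomorphic discs}\label{secscal}

For $\xi\in\partial\Omega$, $\epsilon>0$ and $\tau=\tau(\xi,\epsilon)$, set
$$S_{\xi,\epsilon}(z,w):=\Psi_\xi(\tau z,\epsilon w),\qquad b_{jk}(\xi,\epsilon):=\epsilon^{-1}\tau^{j+k}a_{jk}(\xi).$$
By the definition of $\tau$ we have $\sum|b_{jk}(\xi,\epsilon)|=1$. We start with the usual scaling lemma.

\begin{lemma}\label{scaling}
Let $\xi_n\in\partial\Omega$ and $\epsilon_n\to0^+$. Along a subsequence, $b_{jk}(\xi_n,\epsilon_n)\to b_{jk}$ with $\sum|b_{jk}|=1$, and
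$$r_n:=\epsilon_n^{-1}\,r\circ S_{\xi_n,\epsilon_n}\longrightarrow\re w+P(z),\qquad P(z):=\sum b_{jk}z^j\bar z^k,$$
in $\mathcal C^2$ on compact subsets of $\C^2$. Moreover $\Delta P\geq0$ and $\Delta P\not\equiv0$.
\end{lemma}

\begin{proof}
Choose a subsequence along which the coefficients converge. The derivatives of $r\circ\Psi_{\xi_n}$ of order at most $m+1$ are bounded on the unit ball, uniformly in $n$. Passing to $r_n$ multiplies a derivative of order $i$ in $z,\bar z$ and of order $l$ in $w,\bar w$ by $\tau(\xi_n,\epsilon_n)^i\epsilon_n^{l-1}$. By \eqref{rough}, this factor tends to $0$ if $l\geq1$ and $i+l\geq2$, and also if $l=0$ and $i=m+1$. Thus the Taylor polynomial of $r_n$ of degree $m$ at the origin tends to $\re w+P(z)$, and the derivatives of order $m+1$ tend to $0$ locally uniformly. Taylor's formula gives the convergence.

Given $z$, the intermediate value theorem provides, for large $n$, real numbers $w_n\to-P(z)$ with $r_n(z,w_n)=0$. By pseudoconvexity, the Levi form of $r_n$ at $(z,w_n)$ is nonnegative on the vector $(1,-\partial_zr_n/\partial_wr_n)$. In the limit we get $\partial_z\partial_{\bar z}P(z)\geq0$. Finally $\Delta P\not\equiv0$, because $P$ is nonzero and has no harmonic terms.
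\end{proof}

Define a holomorphic polynomial map $F_\xi$ on $\C^2$ by
$$F_\xi(\Psi_\xi(z,w)):=\big(w,(a_{jk}(\xi)z^{j+k})_{j,k}\big).$$
(Its norm is comparable to the weight, usually denoted by $J$, which is used in \cite{Cat,Her}.) The map $F_\xi$ vanishes only at $\xi$, hence nowhere in $\Omega$, and it is bounded on $\Omega$ uniformly in $\xi$. In the scaled coordinates it reads
\begin{equation}\label{Fscaled}
\epsilon^{-1}F_\xi(S_{\xi,\epsilon}(z,w))=\big(w,(b_{jk}(\xi,\epsilon)z^{j+k})_{j,k}\big).
\end{equation}
Since $\sum|b_{jk}(\xi,\epsilon)|=1$, it follows that for every $T\geq1$
\begin{equation}\label{Fbound}
|F_\xi(S_{\xi,\epsilon}(z,w))|_1\leq T\epsilon\quad\Longrightarrow\quad|z|\leq T\ \text{ and }\ |w|\leq T.
\end{equation}

These maps satisfy a Harnack inequality along holomorphic discs.

\begin{proposition}\label{harnack}
There is $B>0$ such that, for every $\xi\in\partial\Omega$ and every holomorphic $f:\D\to\Omega$, the map $G=F_\xi\circ f$ satisfies
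$$(1-|\zeta|)\,|G'(\zeta)|_1\leq B\,|G(\zeta)|_1\qquad\text{for all }\zeta\in\D.$$
\end{proposition}

\begin{proof}
Replacing $f(\zeta)$ by $f(\lambda\zeta)$ and letting $\lambda\nearrow1$, it is enough to treat maps from a neighborhood of $\overline\D$ to $\Omega$. Suppose that there are such maps $f_n$, and points $\xi_n$, for which $G_n=F_{\xi_n}\circ f_n$ satisfies
$$R_n:=\max_{|\zeta|\leq1}\,(1-|\zeta|)\frac{|G_n'(\zeta)|_1}{|G_n(\zeta)|_1}\longrightarrow\infty.$$
Let the maximum be attained at $\zeta_n\in\D$. For $|\zeta|<R_n$ put
$$g_n(\zeta):=f_n\Big(\zeta_n+\frac{1-|\zeta_n|}{R_n}\,\zeta\Big),\qquad H_n:=F_{\xi_n}\circ g_n.$$
By the choice of $\zeta_n$ we have $(1-|\zeta|/R_n)|H_n'(\zeta)|_1\leq|H_n(\zeta)|_1$, with equality at $0$. Set
$$\epsilon_n:=|H_n(0)|_1=|H_n'(0)|_1>0.$$
The maps $H_n$ are uniformly bounded, so the Cauchy inequality gives $\epsilon_n=O(1/R_n)\to0$. Integrating $|H_n'|_1\leq2|H_n|_1$ along radii, we obtain
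$$|H_n(\zeta)|_1\leq e^{2|\zeta|}\epsilon_n\qquad\text{for }|\zeta|\leq R_n/2.$$

Now write $g_n=S_{\xi_n,\epsilon_n}(z_n,w_n)$. By \eqref{Fbound}, the holomorphic functions $z_n,w_n$ are bounded by $e^{2|\zeta|}$ for $|\zeta|\leq R_n/2$. By Montel's theorem we may assume that they converge locally uniformly to entire functions $z,w$, and that the conclusion of Lemma \ref{scaling} holds. The functions $z,w$ are not both constant: by \eqref{Fscaled} the maps $H_n/\epsilon_n$ converge to $(w,(b_{jk}z^{j+k})_{j,k})$, and their derivatives at $0$ have norm $1$.

Since $g_n$ takes values in $\Omega$, the function $u:=\re w+P(z)$ satisfies
$$u\leq0,\qquad\Delta u=(\Delta P)(z)\,|z'|^2\geq0\qquad\text{on }\C.$$
By Liouville's theorem for subharmonic functions, $u$ is constant, so $\Delta u=0$. The nonzero polynomial $\Delta P$ cannot vanish on a nonempty open set, hence $z$ is constant. Then $\re w$ is constant, and so is $w$. This is a contradiction.
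\end{proof}

\begin{proof}[Proof of Theorem \ref{catlin}]
Put $S=S_{\xi,\epsilon}$ and $x=\xi-\epsilon\nu=S(0,-1)$. The differential of $S$ at $(0,-1)$ is an isometry from $|\cdot|_1$ to $\|\cdot\|_{\xi,\epsilon}$.

On the bidisc $\{|z|\leq\frac12,\ |w+1|\leq\frac12\}$, every limit in Lemma \ref{scaling} satisfies $\re w+P(z)\leq-\frac12+\frac14<0$. Hence there is $\epsilon_0>0$ such that $S$ maps this bidisc into $\Omega$ for all $\xi$ and all $\epsilon\leq\epsilon_0$. The images of affine discs centered at $(0,-1)$ give $K_\Omega(x,X)\leq2\|X\|_{\xi,\epsilon}$.

Conversely, let $f:\D\to\Omega$ be holomorphic with $f(0)=x$. Since $|F_\xi(x)|_1=\epsilon$, integrating Proposition \ref{harnack} gives $|F_\xi\circ f|_1\leq2^B\epsilon$ for $|\zeta|\leq\frac12$. By \eqref{Fbound}, both components of $S^{-1}\circ f$ are bounded by $2^B$ there. The Cauchy inequality yields $\|f'(0)\|_{\xi,\epsilon}\leq2^{B+2}$, so $K_\Omega(x,X)\geq2^{-B-2}\|X\|_{\xi,\epsilon}$.
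\end{proof}

\section{Finite type domains in $\C^2$ are Gromov hyperbolic}\label{secmain}

Choose $0<\delta_0\leq\epsilon_0$ so small that $(\xi,\epsilon)\mapsto\xi-\epsilon\nu(\xi)$ is a diffeomorphism from $\partial\Omega\times[0,\delta_0]$ onto the collar $U:=\{x\in\overline\Omega:\delta(x)\leq\delta_0\}$, with inverse $(\pi,\delta)$. By \eqref{rough} we may also assume that, for $0<\epsilon\leq\delta_0$, we have $|\cdot|\leq\|\cdot\|_{\xi,\epsilon}$ and
\begin{equation}\label{shape}
\|\epsilon\,d\nu_\xi(v)\|_{\xi,\epsilon}\leq\tfrac12\|v\|_{\xi,\epsilon}\qquad\text{for all }v\in T_\xi\partial\Omega.
\end{equation}
Indeed, the left side is $O(|v|)$, and $|v|\leq C\epsilon^{1/m}\|v\|_{\xi,\epsilon}$.

Define a Finsler metric $M$ and a \emph{height} $h$ on $\Omega$ by
$$M(x,X):=\|X\|_{\pi(x),\delta(x)},\qquad h(x):=\log\frac{\delta_0}{\delta(x)}\qquad\text{for }x\in\Omega\cap U,$$
and by $M(x,X):=|X|$, $h(x):=0$ elsewhere. Let $d$ be the distance associated with $M$. By Theorem \ref{catlin} and \eqref{trivial}, $d$ is bi-Lipschitz to $d^K_\Omega$. For $s\geq0$, the projection to height $s$ is
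$$\pi_s:U\to\Omega,\qquad\pi_s(x):=\pi(x)-\delta_0e^{-s}\nu(\pi(x)).$$
It is smooth on $U$ and injective on $\partial\Omega$.

The second part of the next lemma is the expansion property of \cite{WZ}. Essentially the same computation appears in \cite[Lemma 3.1]{GW}.

\begin{lemma}\label{contract}
The height $h$ is $1$-Lipschitz for $d$. If $x\in\Omega\cap U$ and $0\leq s\leq h(x)$, then
\begin{enumerate}
\item $d(x,\pi_s(x))=h(x)-s$;
\item $M(\pi_s(x),d\pi_s(X))\leq3e^{-(h(x)-s)/m}M(x,X)$ for all $X\in\C^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\xi=\pi(x)$, $\epsilon=\delta(x)$, $v=d\pi(X)$ and $\lambda=d\delta(X)\in\R$. Differentiating $x=\pi(x)-\delta(x)\nu(\pi(x))$ gives
$$X=v-\lambda\nu-\epsilon\,d\nu_\xi(v).$$
The vectors $v$ and $d\nu_\xi(v)$ are tangent to $\partial\Omega$, so their $\nu$-coordinates are purely imaginary. Hence $|dh(X)|=|\lambda|/\epsilon\leq M(x,X)$, with equality for $X\in\R\nu$. As $h$ is continuous and vanishes off $U$, this proves that $h$ is $1$-Lipschitz and gives (1).

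For the same reason $\|v\|_{\xi,\epsilon}\leq\|v-\lambda\nu\|_{\xi,\epsilon}$, so \eqref{shape} gives $\|v\|_{\xi,\epsilon}\leq2\|X\|_{\xi,\epsilon}$. With $\epsilon'=\delta_0e^{-s}$ we have $d\pi_s(X)=v-\epsilon'd\nu_\xi(v)$. By \eqref{shape} and \eqref{expand},
$$\|d\pi_s(X)\|_{\xi,\epsilon'}\leq\tfrac32\|v\|_{\xi,\epsilon'}\leq\tfrac32(\epsilon/\epsilon')^{1/m}\|v\|_{\xi,\epsilon}\leq3(\epsilon/\epsilon')^{1/m}\|X\|_{\xi,\epsilon},$$
which is (2).
\end{proof}

Since $h$ is $1$-Lipschitz and has compact sublevel sets, $d$ is proper. Thus both $d$ and $d^K_\Omega$ are proper and geodesic. By (G2), it is enough to prove Theorem \ref{main} for $d$, and all Gromov products below refer to $d$. It is convenient to put
$$(x|y)_h:=\tfrac12\big[h(x)+h(y)-d(x,y)\big]\leq\min\{h(x),h(y)\}.$$
Fix $o$ in the compact set $\{h=0\}$, and let $D$ be the $d$-diameter of this set. Lemma \ref{contract} gives $h\leq d(o,\cdot)\leq h+D$, so
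\begin{equation}\label{products}
(x|y)_h\leq(x|y)_o\leq(x|y)_h+D.
\end{equation}

The following proposition is the main step. Its first part uses the same curves as \cite{BB}. The integral in its second part is of a kind familiar from conformal deformations of hyperbolic spaces \cite[Chapter 4]{BHK}.

\begin{proposition}\label{key}
Let $x,y\in\Omega$ and $s>0$.
\begin{enumerate}
\item If $s\leq\min\{h(x),h(y)\}$, then $(x|y)_h\geq s-\frac12d(\pi_s(x),\pi_s(y))$.
\item If $s<(x|y)_h$, then $d(\pi_s(x),\pi_s(y))\leq6m\,e^{-((x|y)_h-s)/m}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{contract}(1),
$$d(x,y)\leq(h(x)-s)+d(\pi_s(x),\pi_s(y))+(h(y)-s),$$
which is (1).

For (2), take $t$ with $s<t<(x|y)_h$. There is a piecewise $\mathcal C^1$ curve $\gamma:[0,1]\to\Omega$ from $x$ to $y$ of length $L\leq h(x)+h(y)-2t$. Let $\ell(u)$ be the length of $\gamma|_{[0,u]}$, and put $\ell_0:=h(x)-t$. Since $h$ is $1$-Lipschitz,
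$$h(\gamma(u))\geq\max\big\{h(x)-\ell(u),\ h(y)-L+\ell(u)\big\}\geq t+|\ell(u)-\ell_0|.$$
In particular $\gamma$ stays in $\{h>s\}\subset U$. By Lemma \ref{contract}(2), the length of $\pi_s\circ\gamma$ is at most
$$3e^{-(t-s)/m}\int_0^1e^{-|\ell(u)-\ell_0|/m}\,\ell'(u)\,du\leq6m\,e^{-(t-s)/m}.$$
Now let $t\nearrow(x|y)_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Part 1: Gromov hyperbolicity.}
Let $x,y,p\in\Omega$ and let $s<\min\{(x|p)_h,(p|y)_h\}$. If $s>0$, Proposition \ref{key}(2) gives
$$d(\pi_s(x),\pi_s(y))\leq d(\pi_s(x),\pi_s(p))+d(\pi_s(p),\pi_s(y))\leq12m,$$
so $(x|y)_o\geq(x|y)_h\geq s-6m$ by Proposition \ref{key}(1). If $s\leq0$, the inequality $(x|y)_o\geq s-6m$ is trivial. Taking the supremum over $s$ and using \eqref{products}, we obtain
$$(x|y)_o\geq\min\{(x|p)_o,(p|y)_o\}-6m-D.$$

\medskip
\textbf{Part 2: The Gromov compactification is $\overline\Omega$.}
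Let $x_n,y_n\in\Omega$ converge in $\overline\Omega$ to $\xi,\eta\in\partial\Omega$ respectively. We claim that
\begin{equation}\label{boundary}
\xi=\eta\quad\Longleftrightarrow\quad(x_n|y_n)_o\to\infty.
\end{equation}
By \eqref{products} we may replace $(x_n|y_n)_o$ with $(x_n|y_n)_h$. The heights of $x_n$ and $y_n$ tend to infinity, and for each fixed $s>0$
$$d(\pi_s(x_n),\pi_s(y_n))\longrightarrow d(\pi_s(\xi),\pi_s(\eta)).$$
If $\xi=\eta$, Proposition \ref{key}(1) gives $\liminf(x_n|y_n)_h\geq s$ for every $s>0$. If $(x_n|y_n)_h\to\infty$, Proposition \ref{key}(2) gives $\pi_1(\xi)=\pi_1(\eta)$, that is, $\xi=\eta$. This proves \eqref{boundary}.

Let $\Gamma$ be the closure of $\{(x,x):x\in\Omega\}$ in the compact metrizable space $\overline\Omega^G\times\overline\Omega$. Since $\Omega$ is dense in both factors, $\Gamma$ projects onto each of them. Both factors induce the same topology on $\Omega$, so the points added in taking the closure lie in $\partial^G\Omega\times\partial\Omega$. For two such points $(\alpha,\xi)$ and $(\beta,\eta)$, (G1) and \eqref{boundary} show that $\alpha=\beta$ if and only if $\xi=\eta$. The two projections of $\Gamma$ are therefore continuous bijections between compact Hausdorff spaces. Hence $\Gamma$ is the graph of a homeomorphism $\overline\Omega^G\to\overline\Omega$ which extends the identity.
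\end{proof}

\end{document}
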